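# EXACT PROPAGATION OF NON-MINIMALLY COUPLED PHOTONS, AXIONS AND GRAVITONS IN PLANE WAVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complete linearized equations of the ten-parameter non-minimal Einstein–Maxwell–axion model on an arbitrary plane wave. With no test-field or high-frequency approximation, and to all orders in the couplings, we reduce them to five first-order ordinary differential equations with a conserved Hermitian flux. A closed formula for the determinant of this flux gives a necessary and sufficient condition for bounded propagation. Scattering is unitary at all frequencies on all plane waves with a positive gravitational coupling exactly when $q_2+2q_3=0$ and $Q_3=0$. Otherwise, a wave carrying an electromagnetic field can make perturbations above an explicit frequency diverge at finite retarded time. We also determine the couplings for which propagation is local, and identify when a constant axion field rotates the polarization of light.

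PACS numbers: 04.20.-q, 04.30.Nk, 04.40.Nr

Key words: non-minimal coupling, axion, plane waves, photon–graviton mixing, birefringence

## 1 Introduction

Plane waves play two roles in the theory of non-minimal interactions. They remain exact solutions when curvature couplings are added to the action, and their symmetry allows other waves to be followed through them exactly. Curvature couplings of the photon go back to [2, 3, 4]. Balakin and Ni [1] combined them with the axion–photon interaction in a ten-parameter model. They found its plane-wave solutions, in which nine of the couplings are invisible. They also integrated the equations of a *test* electromagnetic field on a vacuum wave of fixed polarization.

Related exact results for test fields can be found in [5, 6, 7]. In the presence of a background electromagnetic field, however, photons mix with gravitons and axions [8], and the metric cannot be held fixed. In the minimal Einstein–Maxwell theory this mixing is described by the equations of colliding waves [9]. Beyond the minimal theory, it has been calculated at one loop in constant fields [10] and in the eikonal approximation on shock waves [11]. Perturbations of plane and pp-waves have been analysed in Lovelock and Horndeski theories, whose field equations are of second order [12, 13, 14].

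The second-order Einstein–Maxwell–scalar Lagrangians that are linear in second derivatives and at most quadratic in the Maxwell tensor were recently classified in [15]. They contain no parity-odd curvature coupling. That classification does not say how waves behave for the remaining couplings, which include the axion terms introduced in [1]. We know of no exact treatment of the coupled perturbations for these couplings.

Here we give one, for all ten parameters and for arbitrary profiles of the three background fields. The test-field equations of [1] appear as a special case. The full system has a critical frequency that the test-field approximation cannot detect, and we determine it exactly. All results concern linear perturbations.

Section 2 presents the model and its plane waves. In section 3 we derive the evolution equations. In section 4 we discuss the critical frequency, locality, optical activity and photon–graviton oscillations. Section 5 collects the conclusions.

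## 2 Non-minimal model and its plane waves

### 2.1 Lagrangian

We use the signature $-+++$ and write $\phi_i=\nabla_i\phi$, $F^2=F_{ij}F^{ij}$, $FF^*=F_{ij}F^{*ij}$. After the change of signature and multiplication by $-1/2$, the Lagrangian of [1] is

$$
\begin{aligned}
\mathcal L={}&\tfrac12MR-\tfrac14F^2-\tfrac14\phi FF^*-\tfrac12\phi_i\phi^i-\tfrac12m_A^2\phi^2\\
&+\tfrac14\mathcal R^{ijmn}F_{ij}F_{mn}+\tfrac14\phi\,\chi^{ijmn}F_{ij}F^*_{mn}\\
&-\tfrac12\eta_1F^{ml}R_{ln}\phi_m\phi^n+\tfrac12\eta_2R\,\phi_i\phi^i+\tfrac12\eta_3R^{ij}\phi_i\phi_j ,
\end{aligned}\tag{1}
$$

where $M=\kappa^{-1}+\eta_A\phi^2$ and

$$
\mathcal R^{ijmn}=q_1R\,g^{i[m}g^{n]j}+q_2\big(R^{i[m}g^{n]j}-R^{j[m}g^{n]i}\big)+q_3R^{ijmn}.
$$

The tensor $\chi^{ijmn}$ has the same form with $Q_1,Q_2,Q_3$ in place of $q_1,q_2,q_3$.

Introduce the invariants

$$
W=-\tfrac12\big(R^{ij}-\tfrac14Rg^{ij}\big)F_{il}F_j{}^{l},\qquad
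Y=-\tfrac14R^{ijmn}F_{ij}\big(F_{mn}+iF^*_{mn}\big)-W .
$$

The identity $F_{il}F^*_j{}^{l}=\frac14g_{ij}FF^*$ brings (1) to the form

$$
\begin{aligned}
\mathcal L={}&\tfrac12ZR-\tfrac14F^2-\tfrac14\phi FF^*-\tfrac12\phi_i\phi^i-\tfrac12m_A^2\phi^2\\
&+\mathrm{Re}(CY)+DW+\tfrac12\eta_3G^{ij}\phi_i\phi_j-\tfrac12\eta_1F^{ml}R_{ln}\phi_m\phi^n .
\end{aligned}\tag{2}
$$

Here $G^{ij}$ is the Einstein tensor, and

$$
Z=M+\tfrac12\mathrm{Re}\big[\zeta(F^2+iFF^*)\big]+\xi\,\phi_i\phi^i ,
$$

$$
C=-q_3+iQ_3\phi,\qquad D=-q_2-q_3,\qquad
\zeta=q_1+\tfrac12q_2-i\big(Q_1+\tfrac12Q_2\big)\phi,\qquad \xi=\eta_2+\tfrac12\eta_3 .
$$

The constants $Q_1$ and $Q_2$ occur in one combination, so nine couplings are independent. We shall also need

$$
\mu=C+D=-(q_2+2q_3)+iQ_3\phi,\qquad \nu=C-D=q_2+iQ_3\phi .\tag{3}
$$

### 2.2 Backgrounds with plane-wave symmetry

We write real transverse vectors as complex numbers $z=z_1+iz_2$, with scalar product $\langle z,\tilde z\rangle=\mathrm{Re}(\bar z\tilde z)$. The background metric is

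$$
ds^2=-2\,du\,dv+|\omega_0|^2,\qquad \omega_0'=\theta\,\omega_0+\sigma\,\bar\omega_0 .
$$

Here $\omega_0$ is a parallel transverse coframe, linear in $dx^2,dx^3$ with coefficients depending on $u$, and a prime denotes $d/du$. We work on a compact interval of $u$ on which this coframe is non-degenerate. The transverse area element is $L^2$, with $L'/L=\theta$.

The Ricci and Weyl curvatures are described by

$$
\alpha=\theta'+\theta^2+|\sigma|^2,\qquad w=\sigma'+2\theta\sigma .
$$

The axion field is $\phi(u)$, and the Maxwell tensor is $du\wedge\langle P(u),\omega_0\rangle$.

As shown in section 3.1 of [1], the field equations reduce to

$$
-2M\alpha=|P|^2+\phi'^2+M'',\qquad m_A\phi=0 .\tag{4}
$$

The reason is that every derivative supplies a factor $du$, which cannot be contracted away. Terms with more derivatives than free indices therefore vanish. We assume $M\neq0$. The smooth profiles $P$, $w$ and, for a massless axion, $\phi$ are arbitrary, and (4) then fixes $\alpha$.

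## 3 Exact reduction of the linearized equations

### 3.1 Symmetry and gauge

Consider perturbations proportional to $e^{i(kv+k_\perp\cdot x)}$ with $k\ne0$. Let $\mathcal G(u)$ be a primitive of the inverse transverse metric. For every constant covector $p$, the map

$$
x\to x+\mathcal Gp,\qquad v\to v+p\cdot x+\tfrac12\,p\cdot\mathcal Gp\tag{5}
$$

preserves the metric, the Maxwell tensor and $\phi$; these are the familiar null rotations of a plane wave [16]. With $p=k_\perp/k$, it produces the general mode from one with $k_\perp=0$. It therefore suffices to study perturbations depending on $u$ and $v$.

The vector $\partial_v$ is covariantly constant. Under a diffeomorphism $y^i$ and a gauge transformation $\lambda$, the components $\delta g_{vi}$ and $\delta\mathcal A_v$ change by $iky_i+\partial_iy_v$ and $ik\lambda$. The conditions $\delta g_{vi}=0=\delta\mathcal A_v$ thus fix first $y_v$, and then the other parameters, uniquely. The second variation of the action does not depend on these parameters. We may therefore impose the gauge in the action without losing any equation (cf. [17]).

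The general perturbed fields in this gauge are

$$
ds^2=-2\,du\,dv+H\,du^2+|\omega|^2,\qquad \omega=e^{r+\mathbf h}\omega_0+\beta\,du,
$$

$$
\delta\mathcal A=\langle a,\omega_0\rangle+\mathcal A_u\,du,\qquad \delta\phi=f ,\tag{6}
$$

where $\mathbf hz=h\bar z$. The functions $H,r,\mathcal A_u,f$ are real, and $h,\beta,a$ are complex. We put $b=\partial_v\beta$, $e=\partial_v\mathcal A_u$ and $\mathcal D=\partial_u+\theta$. Since the background is a solution, the nonlinear parametrization in (6) does not affect the linearized equations.

### 3.2 Curvature and invariants

We use the frame consisting of two orthonormal transverse vectors (labels $I,J$) and the two null normals to the surfaces $u,v=\mathrm{const}$ (labels $A,B=u,v$), the second normal being $\partial_v$. Subscripts $u,v$ on $\phi$ and on the perturbations $H,r,h,a,f,b,e$ denote partial derivatives.

Write the second fundamental forms as $\Sigma_Az=\theta_Az+\sigma_A\bar z$. For $H=\beta=0$,

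$$
R_{AIBJ}=-(\nabla_A\Sigma_B+\Sigma_A\Sigma_B)_{IJ},\qquad R_{1212}=2\theta_u\theta_v-2\langle\sigma_u,\sigma_v\rangle ,
$$

where $\nabla_A$ includes the rotation of the transverse frame. Thus $-R_{AIAJ}$ (no sum) acts as $z\mapsto\alpha_Az+w_A\bar z$, and $-R_{uIvJ}$ acts as $z\mapsto\tau z+s\bar z$, with

$$
\alpha_A=\partial_A\theta_A+\theta_A^2+|\sigma_A|^2,\qquad w_A=\nabla_A\sigma_A+2\theta_A\sigma_A,
$$

$$
\tau=\partial_u\theta_v+\theta_u\theta_v+\sigma_u\bar\sigma_v,\qquad s=\nabla_u\sigma_v+\theta_u\sigma_v+\theta_v\sigma_u .
$$

Now restore $H$ and $\beta$. The formula for $R_{vIvJ}$ is the Sachs equation for $\partial_v$ and remains exact. At first order, $R_{uIvJ}$ and $R_{1212}$ are unchanged, while

$$
R_{uvuv}=-\tfrac12H_{vv},\qquad R_{uvvI}=\tfrac12\partial_vb_I,\qquad R_{12vI}=0 .
$$

Let $\mathcal P$ and $\mathcal N$ be the transverse vectors $F_{uI}$ and $F_{vI}$. Their duals are $i\mathcal P$ and $-i\mathcal N$. Also $F^{uv}=e$ at first order, and $F^{12}=0$. Among the derivatives of the matter fields, only $\mathcal P$ and $\phi_u$ have non-zero background values. Consequently, apart from $R$, only $R_{vIvJ}$ is needed to second order, and the first-order components listed above suffice.

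Contraction gives, through second order,

$$
\begin{aligned}
R&=H_{vv}+4\partial_v(Hr_v)+8\partial_u\theta_v+12\theta_u\theta_v+4\langle\sigma_u,\sigma_v\rangle+\tfrac12|b|^2,\\
F^2+iFF^*&=-4\bar{\mathcal P}\mathcal N-2e^2,\\
Y&=\bar w_u\mathcal N^2+w_v\bar{\mathcal P}^2+2\bar\tau\bar{\mathcal P}\mathcal N+\tfrac12e\bar Pb_v,\\
W&=\alpha_u|\mathcal N|^2+\alpha_v|\mathcal P|^2+2\mathrm{Re}(s\bar{\mathcal P}\bar{\mathcal N})+\tfrac12e\,\mathrm{Re}(\bar Pb_v),\\
G^{ij}\phi_i\phi_j&=-2\alpha_u\phi_v^2-2\alpha_v\phi_u^2+2(R_{1212}+2\mathrm{Re}\,\tau)\phi_u\phi_v,\\
F^{ml}R_{ln}\phi_m\phi^n&=2\phi'^2e\,r_{vv}-\tfrac12\phi'\langle\phi'a_v+Pf_v,\,b_v\rangle .
\end{aligned}\tag{7}
$$

In the last line, both $F^{ml}\phi_m$ and $R_{ln}\phi^n$ vanish on the background, so only their first variations enter. Note that $H$ occurs only in $R$.

It remains to insert (6). We have $(\partial e^{\mathbf h})e^{-\mathbf h}=\partial\mathbf h+\frac12[\mathbf h,\partial\mathbf h]+\dots$, and a commutator of symmetric matrices does not contribute to $\Sigma_A$. Hence, through second order,

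$$
\theta_v=r_v,\qquad\sigma_v=h_v,\qquad \alpha_v=r_{vv}+r_v^2+|h_v|^2,\qquad w_v=h_{vv}+2r_vh_v .
$$

To first order, $\theta_u=\theta+r_u$ and $\sigma_u=\sigma+h_u$. To the order needed,

$$
\mathcal P=e^{-r-\mathbf h}(P+\mathcal Da+\sigma\bar a),\qquad \mathcal N=e^{-r-\mathbf h}a_v .
$$

The required first variations are therefore

$$
\delta\tau=\mathcal Dr_v+\sigma\bar h_v,\qquad \delta s=\mathcal Dh_v+\sigma r_v,\qquad
\delta\mathcal P=\mathcal Da+\sigma\bar a-rP-h\bar P .\tag{8}
$$

### 3.3 Quadratic action

The volume element is $L^2e^{2r}$. Let $[X]$ denote the second-order part of $e^{2r}X$, and let $\simeq$ denote equality up to total $v$-derivatives.

Since $R=0$ on the background,

$$
[\tfrac12ZR]\simeq\tfrac12(\delta Z+2Mr)\,\delta R+2M\langle h_u,h_v\rangle+6Mr_ur_v+\tfrac14M|b|^2 .
$$

The field $H$ enters only through the term $H_{vv}$ in $\delta R$. It is a Lagrange multiplier and imposes $\delta Z+2Mr=0$, that is,

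$$
Mr=\mathrm{Re}(\zeta\bar Pa_v)+\xi\phi'f_v-\eta_A\phi f .\tag{9}
$$

We substitute this constraint into the action. The original equation for $r$ then serves only to determine $H$.

The minimal matter terms of (2) contribute

$$
\langle\mathcal Da,a_v\rangle-2\mathrm{Re}(\bar Ph\bar a_v)+\tfrac12e^2+f\,\mathrm{Im}(\bar Pa_v)+\phi\,\mathrm{Im}(a_v\mathcal D\bar a)+f_uf_v+2\phi'rf_v-\tfrac12m_A^2f^2 .
$$

For the curvature couplings, (7) gives

$$
[Y]=\bar wa_v^2+2\bar Pa_v\,\delta\bar\tau+2\bar P^2\partial_v(rh_v)+2\bar Ph_{vv}\,\delta\bar{\mathcal P}+\tfrac12e\bar Pb_v,
$$

$$
[W]=\alpha|a_v|^2+|P|^2(r_v^2+|h_v|^2+2rr_{vv})+2r_{vv}\langle P,\delta\mathcal P\rangle+2\mathrm{Re}(\bar P\bar a_v\,\delta s)+\tfrac12e\,\mathrm{Re}(\bar Pb_v).
$$

We insert (8) and integrate by parts in $v$. All terms containing $\sigma$ cancel, and we obtain

$$
\begin{aligned}
[Y]&\simeq\bar wa_v^2+2\bar P(a_v\mathcal Dr_v-h_v\mathcal D\bar a_v)+2\bar P^2r_vh_v+2|P|^2|h_v|^2+\tfrac12e\bar Pb_v,\\
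[W]&\simeq\alpha|a_v|^2+|P|^2(r_v^2+|h_v|^2)+2r_v\mathrm{Re}(\bar P^2h_v)\\
&\qquad+2\mathrm{Re}\big[\bar P(\bar a_v\mathcal Dh_v-r_v\mathcal Da_v)\big]+\tfrac12e\,\mathrm{Re}(\bar Pb_v),\\
[G^{ij}\phi_i\phi_j]&\simeq-2\alpha f_v^2+2\phi'^2(r_v^2-|h_v|^2)+4\phi'(r_v\mathcal Df_v+f_v\mathcal Dr_v).
\end{aligned}\tag{10}
$$

The variation $\delta C=iQ_3f$ supplies one more term,

$$
\mathrm{Re}(iQ_3f\bar P^2h_{vv})\simeq Q_3f_v\,\mathrm{Im}(\bar P^2h_v).
$$

From now on, we absorb a factor $L$ into every perturbation. This removes $L^2$ from the measure and turns $\mathcal D$ into $\partial_u$. In the terms $r_ur_v$, $f_uf_v$ and $\langle h_u,h_v\rangle$, it produces only total $v$-derivatives.

The fields $e$ and $b$ carry no $u$-derivatives. Their Lagrangian is

$$
\tfrac12e^2+\tfrac14M|b|^2+\tfrac12e\,\mathrm{Re}(\mu\bar Pb_v)-\eta_1\phi'^2e\,r_{vv}+\langle b,j\rangle,\qquad
j=-\tfrac14\eta_1\phi'(\phi'a_{vv}+Pf_{vv}).
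$$

Varying $b$ gives $Mb=\bar\mu Pe_v-2j$. The coefficient of $\frac12e^2$ then becomes $1-\varepsilon$, where

$$
\varepsilon(u,k)=\frac{k^2|\mu P|^2}{2M}.\tag{11}
$$

For $\varepsilon\ne1$, elimination of $e$ leaves

$$
\mathcal V_{\rm aux}=-\frac{|j|^2}{M}-\frac{1}{2(1-\varepsilon)}\left(\eta_1\phi'^2r_{vv}+\frac{\mathrm{Re}(\mu\bar P\,\partial_vj)}{M}\right)^2 ,\tag{12}
$$

with $(1-\varepsilon)^{-1}$ understood as a Fourier multiplier.

Finally, we split each pair of mixed terms in (10) into its parts symmetric and antisymmetric in $\partial_u$, and integrate the symmetric part by parts. Similarly, $\phi\,\mathrm{Im}(\bar a_ua_v)$ becomes $-\frac12\phi'\,\mathrm{Im}(\bar aa_v)$. The result is

$$
\begin{aligned}
\mathcal L_2={}&2M\langle h_u,h_v\rangle+\langle a_u,a_v\rangle+f_uf_v+6Mr_ur_v\\
&+\mathrm{Re}\big[\mu\bar P(\bar a_vh_{uv}-h_v\bar a_{uv}+a_vr_{uv}-r_va_{uv})\big]+\mathcal V ,
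\end{aligned}\tag{13}
$$

where

$$
\begin{aligned}
\mathcal V={}&-\tfrac12m_A^2f^2+2\phi'rf_v-2\mathrm{Re}(\bar Ph\bar a_v)+f\,\mathrm{Im}(\bar Pa_v)-\tfrac12\phi'\,\mathrm{Im}(\bar aa_v)\\
&+\mathrm{Re}(C\bar wa_v^2)+D\alpha|a_v|^2+(2\mathrm{Re}\,C+D)|P|^2|h_v|^2+D|P|^2r_v^2\\
&+2r_v\mathrm{Re}(\mu\bar P^2h_v)+\mathrm{Re}\big[(\nu\bar P)'(h_v\bar a_v-r_va_v)\big]+Q_3f_v\,\mathrm{Im}(\bar P^2h_v)\\
&+\eta_3\big[\phi'^2(r_v^2-|h_v|^2)-\alpha f_v^2-2\phi''r_vf_v\big]+\mathcal V_{\rm aux}.
\end{aligned}\tag{14}
$$

The quantities $\theta$ and $\sigma$ depend on the choice of transverse coordinates, and both have disappeared. This is a check on the calculation.

### 3.4 Evolution equations

Let $\psi$ be the column of the five real components of $(h,a,f)$. Let $\Psi=\Pi\psi$ be the same column with $r$ from (9) appended.

Up to total $v$-derivatives, (13) equals $\Psi_u\cdot\hat K\Psi_v+\Psi\cdot\hat V\Psi$. The operators $\hat V$ and $\hat K$ are self-adjoint in $v$. Their quadratic forms are $\mathcal V$ and

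$$
\mathcal K=2M|h|^2+|a|^2+f^2+6Mr^2-2\mathrm{Re}(\mu\bar Ph\bar a_v)-2r\,\mathrm{Re}(\mu\bar Pa_v),\tag{15}
$$

respectively. We Fourier transform the real components, so that $\partial_v\to ik$. Then $\hat K$ and $\hat V$ become Hermitian $6\times6$ matrices, and $\Pi$ becomes a $6\times5$ matrix.

**Theorem 1.** *Consider any plane wave (4) with $M\neq0$, and any values of the ten couplings. Suppose that $k\ne0$ and $\varepsilon\neq1$ on the interval. The solutions of the full linearized equations with wave numbers $(k,k_\perp)$, modulo gauge, correspond one-to-one to the solutions of*

$$
\Pi^\dagger\Big(\hat K\frac{d}{du}+\frac12\hat K'+\frac ik\hat V\Big)\Pi\,\psi=0 .\tag{16}
$$

*The coefficient of $\psi'$ is $K=\Pi^\dagger\hat K\Pi$, and $\psi^\dagger K\psi$ is independent of $u$.*

*Proof.* Equation (16) is the Euler–Lagrange equation of (13) for variations $\delta\Psi=\Pi\,\delta\psi$. We have shown that $r,e,b,H$ are uniquely determined by $\psi$. The same holds for $\beta=b/ik$ and $\mathcal A_u=e/ik$. The map (5) restores $k_\perp$. Finally, (16) gives

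$$
(\Psi^\dagger\hat K\Psi)'=2\,\mathrm{Re}\,\Psi^\dagger\big(\hat K\Psi'+\tfrac12\hat K'\Psi\big)=2\,\mathrm{Re}\Big(-\frac ik\Psi^\dagger\hat V\Psi\Big)=0 .\qquad\square
$$

Wherever $K$ is invertible, the solution is $\psi(u)=T(u,k)\psi(u_0)$. The transfer matrix $T$ is the ordered exponential of the explicit $5\times5$ system (16), and it satisfies

$$
T^\dagger K(u)\,T=K(u_0).\tag{17}
$$

## 4 Propagation of the coupled waves

For $M<0$, the form (15) is negative on gravitons at every frequency. This applies, for example, to the regular model of section 3.3.1 of [1], which requires $1+\kappa\eta_A\phi_0^2<0$. Below we assume $M>0$.

### 4.1 Unitarity and the critical frequency

Resolve $a$ into components $a_\parallel$ and $a_\perp$, along and orthogonal to $\bar\mu P$. Completing the squares in (15) gives

$$
\begin{aligned}
\mathcal K\simeq{}&2M\Big|h-\frac{\bar\mu Pa_v}{2M}\Big|^2+\Big(1-\frac{4\varepsilon}3\Big)a_\parallel^2+(1-\varepsilon)a_\perp^2+f^2\\
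&+\frac6M\Big(\mathrm{Re}\big[(\zeta-\tfrac16\mu)\bar Pa_v\big]+\xi\phi'f_v-\eta_A\phi f\Big)^2 .
\end{aligned}\tag{18}
$$

Define

$$
n_\parallel+in_\perp=(\zeta-\tfrac16\mu)\,e^{-i\arg\mu},\qquad
\gamma=\frac6M\big(\eta_A^2\phi^2+k^2\xi^2\phi'^2\big).
$$

When $\mu P=0$, the choice of direction and phase is immaterial.

The shift of $h$ in (18) has unit determinant, and the last term has rank at most one. The formula for the determinant of a rank-one update gives $\det K=4M^2\Delta$, where

$$
\Delta=\Big(1-\frac{4\varepsilon}3\Big)(1-\varepsilon)(1+\gamma)+\frac{6k^2|P|^2}{M}\Big[(1-\varepsilon)\,n_\parallel^2+\Big(1-\frac{4\varepsilon}3\Big)n_\perp^2\Big].\tag{19}
$$

**Theorem 2.** *Let $M>0$ and $k\neq0$.*

*(a) The matrix $K$ is positive definite if and only if*

$$
\varepsilon<1\quad\text{and}\quad\Delta>0 .\tag{20}
$$

*This holds whenever $\varepsilon<3/4$. Neither of the constants $3/4$ and $1$ can be improved.*

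*(b) If (20) holds on $[u_0,u_1]$, all solutions are smooth there, and $K(u)^{1/2}\,T\,K(u_0)^{-1/2}$ is unitary.*

*(c) Suppose that (20) holds at $u_0$, as it does when $P(u_0)=0$, and first fails at $u_*>u_0$. Then some solution is unbounded as $u\to u_*$.*

*Consequently, for a massless axion, propagation is unitary for every $k$ on every plane wave with $M>0$ if and only if*

$$
q_2+2q_3=0,\qquad Q_3=0 .\tag{21}
$$

*Proof.* (a) For $\varepsilon<3/4$, positivity is evident from (18).

For $\varepsilon\ge1$, set $f=0$ and choose $h$ so that the first square vanishes. The last square vanishes for some non-zero $a$, since $a$ has two components. On this vector the form is non-positive.

For $\varepsilon<1$, the first line of (18) has at most one non-positive eigenvalue. Adding the non-negative second line preserves this property. Positivity is then equivalent to $\det K>0$.

To see that the constants are sharp, take $\eta_A=\xi=0$. For $\zeta=\mu/6$, we get $\Delta=(1-4\varepsilon/3)(1-\varepsilon)$. For $\zeta=0$, we get $\Delta=(1-\varepsilon)^2$.

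(b) Under (20), equation (16) is a regular linear system, and unitarity follows from (17).

(c) The system is regular on $[u_0,u_*)$. By continuity, $K(u_*)$ is non-negative and singular. Taking determinants in (17), we find

$$
|\det T|^2=\frac{\det K(u_0)}{\det K(u)}\longrightarrow\infty\qquad(u\to u_*).
$$

Hence at least one column of $T$ is unbounded.

If (21) holds, then $\varepsilon\equiv0$ and (b) applies for every $k$. If it fails, choose a small constant $\phi\ne0$, so that $\mu\ne0$ and $M>0$. Choose a profile with $P(u_0)=0$ and $P(u_1)\neq0$. Then (c) applies whenever $k^2\ge2M/|\mu P(u_1)|^2$. $\square$

For a massive axion, the background has $\phi=0$, and only the first condition in (21) remains.

The divergence is not a gauge effect. In an arbitrary gauge, $\psi$ is an algebraic combination of the components of the perturbation, with bounded coefficients, because the parameters found in section 3.1 enter it without $u$-derivatives.

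Nor is the effect confined to monochromatic modes. For $u<u_*$, the matrix $T$ is continuous in $k$. Wave packets with a narrow spectrum near $k$ are therefore amplified by arbitrarily large factors before $u_*$. Their spectra lie in a fixed bounded set, so no Sobolev norm of the data controls the solution.

### 4.2 Locality of the propagation

Conditions (21) leave seven independent couplings, and they do not force the field equations to be of second order. A further property distinguishes the second-order theories. We call the propagation *local* if smooth data $\psi(u_0,v)$ of compact support in $v$ retain compact support at every later $u$.

**Theorem 3.** *Let $m_A=0$ and assume (21). Propagation is local on all plane waves with $M>0$ if and only if*

$$
2q_1+q_2=0,\qquad 2Q_1+Q_2=0,\qquad 2\eta_2+\eta_3=0,\qquad\eta_1=0 .\tag{22}
$$

*Proof.* Under (22), the matrices $\Pi$ and $\hat K$ are independent of $k$. Moreover, $\hat V/k=V_0+kV_1$ with Hermitian $V_0$ and $V_1$. Thus $T$ is entire in $k$, and for complex $k$,

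$$
(\psi^\dagger K\psi)'=2\,(\mathrm{Im}\,k)\,\Psi^\dagger V_1\Psi .
$$

It follows that $\|T\|\le c_1e^{c_2|\mathrm{Im}\,k|}$. The Paley–Wiener theorem gives locality.

Conversely, assume locality. Choose a wave with $P=\phi'=0$ at $u_0$, and with $P$, $\phi$ and $\phi'$ all non-zero at $u_1$. Small amplitudes ensure that $M>0$ and that the coframe is non-degenerate.

For each test function $\varphi(v)$, the product $T(u_1,k)\hat\varphi(k)$ extends to an entire function. At any given complex point, some $\hat\varphi$ is non-zero, so $T$ itself is entire. Equation (17) therefore continues to

$$
T(u_1,k^*)^\dagger K(u_1,k)\,T(u_1,k)=K(u_0)
$$

for all complex $k$. The right-hand side is constant and invertible. Hence the polynomial $\det K(u_1,k)$ has no zeros, and it must be constant. For $\mu=0$, formula (19) reads

$$
\Delta=1+\frac6M\Big[\eta_A^2\phi^2+k^2\big(\xi^2\phi'^2+|\zeta P|^2\big)\Big].
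$$

Thus $\zeta=\xi=0$, which gives the first three conditions in (22).

Now take $P=w=0$ and $\phi'\not\equiv0$. The photon decouples, as written out in (23) below. Its transfer matrix is a $k$-independent rotation multiplied by $e^{i(c_3k+c_4k^3)}$, where

$$
c_4=\eta_1^2\int\frac{\phi'^4}{16M}\,du .
$$

By Paley–Wiener, locality makes this factor a quotient of entire functions of exponential type. An entire quotient of such functions has order at most one. Hence $c_4=0$ and $\eta_1=0$. $\square$

The three couplings that survive (21) and (22) are $R\phi^2$, $G^{ij}\phi_i\phi_j$ and the double-dual Riemann coupling of the photon. These are Horndeski's second-order terms [3, 18]. Table 1 summarizes the classification.

| Conditions | Independent couplings | Perturbations |
|---|---|---|
| None | 9 | Unitary while (20) holds; unbounded where it first fails |
| (21) | 7 | Unitary at all frequencies |
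| (21) and (22) | 3 | Unitary and local |

*Table 1. Propagation on plane waves with $M>0$, for a massless axion.*

### 4.3 Birefringence and optical activity for $P=0$

Without a background electromagnetic field, the photon decouples exactly from $h$ and $f$. Define the real $2\times2$ matrices $\mathbf J$ and $\mathbf S$ by $\mathbf Jz=iz$ and $\mathbf Sz=\bar Cw\bar z$. For the Fourier amplitude of $(a_1,a_2)$, equation (16) becomes

$$
a'=\Big[\tfrac12\phi'\,\mathbf J-ik\,\mathbf S-ikD\alpha+\frac{i\eta_1^2\phi'^4k^3}{16M}\Big]a .\tag{23}
$$

For real $w$, the first two terms reproduce the test-field equations of section 4.1 of [1]. The last two terms are common phases, produced by the Ricci curvature and by the response of the metric.

Now let $\phi=\phi_0$ be constant, so that only $\mathbf S$ remains. This matrix is symmetric and traceless, and its eigenvectors are *linear* polarizations. On a gravitational wave of fixed polarization, the effect is linear birefringence. The coupling $Q_3$ changes its strength from $|q_3|$ to $|C|$ and turns its axes through $\frac12\arg(q_3+iQ_3\phi_0)$.

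Reference [1] found the corresponding solution, but interpreted it as a rotation of Faraday type. In the example given there, the two components oscillate in quadrature, so the axes of the polarization ellipse stay fixed. Limits on the cosmic rotation angle therefore do not apply to this effect directly.

A true rotation does occur when the polarization of the gravitational wave turns. Let $w=w_0e^{2i\Omega u}$ with $\Omega>0$, and put $\mathbf S_0=\mathbf S(0)$. Pass to the rotating frame and use $\mathbf J\mathbf S_0=-\mathbf S_0\mathbf J$. This gives

$$
T=e^{\Omega u\mathbf J}\Big[\cos\Lambda u-(\Omega\mathbf J+ik\mathbf S_0)\frac{\sin\Lambda u}{\Lambda}\Big],\qquad
\Lambda^2=\Omega^2+k^2(q_3^2+Q_3^2\phi_0^2)|w_0|^2 .
$$

Whenever $\Lambda u$ is a multiple of $\pi$, this is a pure rotation through $(\Omega-\Lambda)u$. For weak coupling, the angle is quadratic in the curvature and in $k$. The mechanism is the one known for cholesteric liquid crystals [19].

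### 4.4 Photon–graviton oscillations in a constant null field

Let $P=\sqrt{2M}\,p_0$ be real and constant, and take $w=\phi=\zeta=0$. The pair $(\mathrm{Re}\,h,\mathrm{Re}\,a)$ decouples. For solutions proportional to $e^{-i\varpi u}$, equations (14)–(16) give

$$
\big[\varpi-(2C+D)p_0^2k\big]\big[\varpi+Dp_0^2k\big]=p_0^2(1-\mu k\varpi)^2 .
$$

The coefficient of $\varpi^2$ is $1-\varepsilon$, so the equation degenerates at the critical frequency.

For $\mu=0$, the roots are $\varpi=-Dp_0^2k\pm p_0$. The conversion probability is then $\sin^2(p_0u)$, exactly as in the minimal theory. On this background, Horndeski's coupling adds only a common phase to the pair.

### 4.5 A consistency constraint on the couplings

Consider a photon of angular frequency $\omega_\gamma$ meeting head-on an electromagnetic wave of intensity $I$. For constant $\phi$ and the ordinary Newton constant, (4) and (11) give

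$$
\varepsilon=\frac{16\pi G}{c^7}\,|\mu|^2\omega_\gamma^2I\approx3\times10^{-3}\Big(\frac{|\mu|}{\rm cm^2}\Big)^2\Big(\frac{\hbar\omega_\gamma}{29\ \rm GeV}\Big)^2\frac{I}{10^{18}\ {\rm W/cm^2}} .
$$

The reference values are those of the photon–laser collisions in [20]. If (1) is to describe such collisions, Theorem 2 requires

$$
\sqrt{(q_2+2q_3)^2+Q_3^2\phi_0^2}\lesssim20\ {\rm cm^2}.
$$

For comparison, the estimate for $Q_3\phi_0$ in [1] is $2\times10^{41}\ {\rm cm^2}$ or weaker. Our figure idealizes the laser focus as a plane wave. It is an order-of-magnitude consistency condition, not a fit to data. If (1) is regarded as an effective theory, condition (20) instead limits the frequencies at which it can be used.

## 5 Conclusions

1. On every plane wave with $M\ne0$, the linearized ten-parameter model reduces to the five equations (16), away from $k=0$ and $\varepsilon=1$. The reduction includes the perturbations of the metric and the axion, and it is exact in the couplings and in the background fields. The couplings that are invisible in the background appear explicitly in (9), (14) and (15).

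2. Condition (20) is the exact criterion for positivity of the conserved flux. Where it first fails, perturbations diverge. For $M>0$, the threshold lies in the sharp range $\frac32M\le k^2|\mu P|^2\le2M$.

3. For a massless axion, scattering is unitary at all frequencies on all waves with $M>0$ exactly when $q_2+2q_3=Q_3=0$. If $Q_3\phi\neq0$, no choice of the other nine parameters removes the critical frequency.

4. Within this unitary family, propagation is local exactly for the three Horndeski couplings.

5. With a constant axion, the $Q_3$ coupling produces linear birefringence on a linearly polarized gravitational wave. On a circularly polarized wave, it also produces optical rotation, starting at second order in the curvature.
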